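\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amsfonts,latexsym}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}
\newtheorem{cl}[thm]{COROLLARY}
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{proposition}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}


\begin{document}

\title{\bf On the ordering of output spectra in coherent state channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
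\maketitle

\begin{abstract}
The Cartan product defines quantum channels from an irreducible
representation of a compact Lie group into larger ones. For $SU(2)$, and for
the symmetric representations of $SU(N)$, Lieb and Solovej proved that the
output of a coherent state majorizes every other output. We show that this
ordering breaks down for every simple group of rank at least two. For $SU(N)$
with $N\geq 4$ it fails even for cloning channels, with one fixed input
representation and any sufficiently large number of clones. The ordering of
entropies is more robust: for every group and every irreducible
representation, the coherent states are the only minimizers of the output
entropy once the number of clones is large enough.
\end{abstract}

\section{Introduction}

We consider a quantum system whose Hilbert space $\Hh_\lambda$ carries an
irreducible unitary representation of a compact, connected, simply connected
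Lie group $G$. The highest weight is $\lambda$, the dimension is $d_\lambda$,
and $\Omega_\lambda$ is a normalized highest weight vector. The coherent states
are the vectors $g\Omega_\lambda$, $g\in G$, up to a phase.

Let $\mu$ be a second dominant weight, and put $\nu=\lambda+\mu$. There is a
unique isometric intertwiner $W:\Hh_\nu\to\Hh_\lambda\otimes\Hh_\mu$ with
$W\Omega_\nu=\Omega_\lambda\otimes\Omega_\mu$. It defines the quantum channel
\begin{equation}\label{channel}
\Phi_{\lambda,\mu}(\rho)=\frac{d_\lambda}{d_\nu}\,W^*(\rho\otimes 1)W .
\end{equation}
For $\mu=k\lambda$ this channel turns one coherent state into $k+1$
approximate clones. Recent uses in cloning and in data compression can be found
in \cite{FW26,HMWY26}.

The question is whether a coherent input gives the least mixed output in the
sense of majorization, that is, whether
\begin{equation}\label{maj}
\Tr\varphi\big(\Phi_{\lambda,\mu}(\rho)\big)\leq
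\Tr\varphi\big(\Phi_{\lambda,\mu}(\proj{\Omega_\lambda})\big)
\end{equation}
for all density matrices $\rho$ and all continuous convex functions $\varphi$.
For $\mu=k\lambda$ and $k\to\infty$, inequality (\ref{maj}) turns into the
generalized Wehrl inequality
\begin{equation}\label{wehrl}
\int_G\varphi\big(\langle g\Omega_\lambda|\rho|g\Omega_\lambda\rangle\big)\,dg
\leq\int_G\varphi\big(|\langle g\Omega_\lambda|\Omega_\lambda\rangle|^2\big)\,dg ,
\end{equation}
with $dg$ the normalized Haar measure. Lieb and Solovej obtained their cases of
(\ref{wehrl}) by this route, and they conjectured (\ref{wehrl}) for a large
class of groups and representations \cite{LS14,LS16}. Whether the underlying
statement (\ref{maj}) holds in such generality has remained open. The following
results are available:

\begin{enumerate}
\item[(i)] Inequality (\ref{maj}) holds for $G=SU(2)$ and all $\lambda,\mu$,
\cite{LS14}.
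\item[(ii)] It holds for $G=SU(N)$ if both representations are symmetric,
\cite{LS16}. Its analogue for the Heisenberg group holds as well, \cite{MGH14}.
\item[(iii)] Reuvers \cite{R26} has treated the channels that add or remove one
box of a Young diagram. He also notes that no converse is known to the passage
from (\ref{maj}) to (\ref{wehrl}).
\item[(iv)] For general $G$ and $\lambda$, the limiting inequality
(\ref{wehrl}) was proved by Sugita \cite{S02} for integer powers, and by Zhang
\cite{Z26} for $\varphi(s)=s\log s$ and for all powers $s^p$ with $p>1$.
\end{enumerate}

Our first result answers the question in the negative. It shows that (i)
characterizes $SU(2)$.

\begin{thm}[No majorization in higher rank]\label{rank}
Let $G$ be simple and of rank at least two. Then there are dominant weights
$\lambda,\mu$ for which (\ref{maj}) is false. It is violated by pure states
arbitrarily close to $\Omega_\lambda$. For $G=SU(3)$ one may take the Young
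diagrams $\lambda=(22,20)$ and $\mu=(3,1)$.
\end{thm}

In (i) and (ii) the two weights are proportional, and to derive (\ref{wehrl})
one needs (\ref{maj}) only along a sequence $k\to\infty$. Neither restriction
saves the inequality.

\begin{thm}[No majorization for cloning]\label{clone}
Let $G=SU(N)$ with $N\geq4$.
\begin{enumerate}
\item[(a)] Inequality (\ref{maj}) is false for $\lambda=\mu=(22,20)$.
\item[(b)] For $\lambda=(11,6)$ and $\mu=k\lambda$ it is false for all
sufficiently large $k$.
\end{enumerate}
\end{thm}

So the route of \cite{LS14,LS16} through the cloning channels is closed for
general representations. This says nothing against (\ref{wehrl}) itself.
Both theorems are proved in Section \ref{split}.

In Section \ref{entropy} we show that the von Neumann entropy
$S(\sigma)=-\Tr\sigma\log\sigma$ is still minimized by coherent states in the
regime of Theorem \ref{clone}(b). The statement is exact at finite $k$, whereas
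(iv) concerns the limit.

\begin{thm}[Minimal output entropy for many clones]\label{moe}
For every $G$ and $\lambda$ there is a $\delta_0>0$ such that
\begin{equation}
S\big(\Phi_{\lambda,\mu}(\rho)\big)\geq
S\big(\Phi_{\lambda,\mu}(\proj{\Omega_\lambda})\big)
\end{equation}
for all $\rho$ and all $\mu$ with $d_\mu\geq(1-\delta_0)\,d_{\lambda+\mu}$.
Equality holds only if $\rho$ is a coherent state. In particular, this applies
to $\mu=k\lambda$ for all sufficiently large $k$.
\end{thm}

\begin{rem}[On the method]
In Section \ref{entropy} we adapt an idea that Baumgartner and Seiringer \cite{BS00} used to order
energy levels in a magnetic field. They form the double commutator of the
Hamiltonian with the ladder operators of a symmetry group and evaluate it in an
eigenstate in two ways. When expanded, it compares one level with its
neighbors. By covariance it is also a second derivative of the potential, whose
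sign comes from superharmonicity off the set where the state vanishes.

Section \ref{split} bears a formal resemblance to this: we evaluate the double commutator of the coherent output
with a lowering operator between two eigenstates of equal eigenvalue. In
Section \ref{entropy} we sum over all generators, and the logarithm of the
Husimi function takes the place of the superharmonic potential. Summing second
variations over the generators of a group is also familiar from
\cite{LaS73,FL12}.
\end{rem}

\section{Splitting of output levels}\label{split}

Inner products are linear in the second argument, and $s_+=\max\{s,0\}$. For
$\psi\in\Hh_\lambda$ define $M_\psi:\Hh_\mu\to\Hh_\nu$ by
$M_\psi\phi=W^*(\psi\otimes\phi)$. Then
\begin{equation}\label{MM}
W^*\big(|h\rangle\langle\psi|\otimes1\big)W=M_hM_\psi^* .
\end{equation}
The eigenvalues of $M_\psi M_\psi^*$ are those of $M_\psi^*M_\psi$, together
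with $d_\nu-d_\mu$ zeros. We may therefore test (\ref{maj}) on either operator,
and we may drop positive factors that do not depend on $\psi$.

\begin{lem}[Double commutator criterion]\label{crit}
Let $\K$ and $\K'$ be finite-dimensional unitary representations of $SU(2)$,
with lowering operator $F$ and raising operator $E=F^*$. Let $\A$ be a
covariant linear map from operators on $\K$ to operators on $\K'$ which
preserves adjoints. Let $\Omega\in\K$ be a unit vector with $E\Omega=0$, and
put $A=\A(\proj\Omega)$. If $Ae=te$ and $Ae'=te'$, then
\begin{equation}\label{double}
\langle e'|\A\big(|F^2\Omega\rangle\langle\Omega|\big)e\rangle
=\langle e'|[F,[F,A]]e\rangle=-2\,\langle Ee'|(A-t)Fe\rangle .
\end{equation}
If this number is not zero, there are unit vectors $\psi\in\K$, arbitrarily
close to $\Omega$, with
\begin{equation}\label{violate}
\Tr\big(t-\A(\proj\psi)\big)_+>\Tr(t-A)_+ .
\end{equation}
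\end{lem}

\begin{proof}
Since $\langle\Omega|F=0$, we have
$[F,[F,\proj\Omega]]=|F^2\Omega\rangle\langle\Omega|$, and covariance gives the
first equality in (\ref{double}). For the second, replace $A$ by $A-t$ and
expand.

Let $\Pi$ be the projection onto the eigenspace of $A$ at $t$, and let
$Y=[F,[F,A]]$. By assumption $\Pi Y\Pi\neq0$. Hence $\Pi Z\Pi\neq0$ for
$Z=\zeta Y+\bar\zeta Y^*$, with either $\zeta=1$ or $\zeta=i$. For real $\eps$
let $\psi_\eps$ be the normalization of $\Omega+\eps\zeta F^2\Omega$. Because
$F^2\Omega\perp\Omega$,
\[
A_\eps:=\A(\proj{\psi_\eps})=A+\eps Z+O(\eps^2).
\]
Let $\Pi_<$ be the spectral projection of $A$ for $(-\infty,t)$, and let
$\Pi_\pm\leq\Pi$ project onto the strictly positive and strictly negative
spectral subspaces of $\Pi Z\Pi$. For $\eps>0$ we use the trial projections
$\Pi_<+\Pi_\mp$ in
\[
\Tr(t-A_{\pm\eps})_+\geq\Tr\,(\Pi_<+\Pi_\mp)(t-A_{\pm\eps}) .
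\]
The sum of these two inequalities is
\[
\Tr(t-A_\eps)_++\Tr(t-A_{-\eps})_+\geq
2\Tr(t-A)_++\eps\Tr|\Pi Z\Pi|+O(\eps^2).
\]
For small $\eps$, one of $\psi_{\pm\eps}$ therefore satisfies (\ref{violate}).
\end{proof}

For $G=SU(2)$ the nonzero levels of the coherent output are strictly ordered by
their weights, so there is no degeneracy to exploit. In higher rank a weight
space can hold several levels, and one of them can meet a level that lies two
steps higher on the ladder.

\begin{proof}[Proof of Theorem \ref{rank}]
Choose adjacent simple roots $\alpha,\beta$ with $|\alpha|\geq|\beta|$. For the
Chevalley generators this means
\[
\beta(H_\alpha)=-1,\qquad \alpha(H_\beta)=-r,\qquad r\in\{1,2,3\}.
\]
Write $E=E_\alpha$ and $F=F_\alpha$. We take any dominant weights with
\begin{equation}
\lambda(H_\alpha)=2,\quad\lambda(H_\beta)=20r,\qquad
\mu(H_\alpha)=2,\quad\mu(H_\beta)=r .
\end{equation}

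Consider first an arbitrary irreducible representation, with normalized highest
weight vector $\Omega$, where $H_\alpha\Omega=m\Omega$ and
$H_\beta\Omega=rn\Omega$. Define
\[
v_j=F^jF_\beta\Omega\quad(j=0,1,2),\qquad w_1=[F,F_\beta]\Omega,\qquad
w_2=Fw_1 .
\]
The vector $v_0$ spans its weight space. By the Serre relation
$[F,[F,F_\beta]]=0$, the vectors $v_2,w_2$ span theirs. From $[E,F_\beta]=0$
and $[H_\alpha,F_\beta]=F_\beta$ we get
\begin{equation}\label{raise}
\begin{aligned}
Ev_1&=(m+1)v_0, &\qquad Ev_2&=2m\,v_1,\\
Ew_1&=v_0, & Ew_2&=v_1+(m-1)w_1 .
\end{aligned}
\end{equation}
Moreover $\|v_0\|^2=rn$ and $\|v_1-w_1\|^2=\|F_\beta F\Omega\|^2=r(n+1)m$.
These relations determine the Gram matrices of $(v_1,w_1)$ and of $(v_2,w_2)$:
\begin{equation}\label{gram}
r\begin{pmatrix}(m+1)n&n\\ n&n+m\end{pmatrix},\qquad
rm\begin{pmatrix}2(m+1)n&2n\\ 2n&n+m-1\end{pmatrix}.
\end{equation}

Now let $\A(\rho)=W^*(\rho\otimes1)W$ and $A=\A(\proj{\Omega_\lambda})$. The
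operator $A$ preserves the weight spaces of $\Hh_\nu$. If $U$ is a product of
lowering operators, then
$(\langle\Omega_\lambda|\otimes1)WU\Omega_\nu=U\Omega_\mu$. For two such
products this gives
\[
\langle U\Omega_\nu|AU'\Omega_\nu\rangle=\langle U\Omega_\mu|U'\Omega_\mu\rangle .
\]
So the matrix elements of $A$ are the inner products computed above with
$(m,n)=(2,1)$, while the inner products in $\Hh_\nu$ correspond to
$(m,n)=(4,21)$. In particular, $e=v_0$ is an eigenvector with eigenvalue
$t=1/21$. For the pair $(v_2,w_2)$ we find
\[
\begin{pmatrix}12&4\\4&4\end{pmatrix}\begin{pmatrix}1\\-7\end{pmatrix}
=\begin{pmatrix}-16\\-24\end{pmatrix}
=\frac1{21}\begin{pmatrix}840&168\\168&96\end{pmatrix}
\begin{pmatrix}1\\-7\end{pmatrix}.
\]
Thus $e'=v_2-7w_2$ satisfies $Ae'=te'$ with the same $t$. By (\ref{raise}),
$Ee'=v_1-21w_1$, and the first matrix in (\ref{gram}) yields
\[
\langle Ee'|(A-t)Fe\rangle
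=r\Big(3-\frac{105}{21}\Big)-21r\Big(1-\frac{21}{21}\Big)=-2r\neq0 .
\]
By Lemma \ref{crit}, inequality (\ref{maj}) fails for
$\varphi(s)=(t\,d_\lambda/d_\nu-s)_+$.
\end{proof}

For the cloning channels we use a concrete form of the representations.
\medskip

\noindent{\bf Polynomial model for diagrams with two rows}:
\smallskip

\noindent
Let $\Pp$ be the space of polynomials in $x,y\in\C^N$ with the Gaussian (Fock)
inner product. Monomials are orthogonal, and a single variable $z$ has
$\|z^n\|^2=n!$. The representation $\Hh_{(p,q)}$ of $SU(N)$ consists of the
polynomials of degree $p$ in $x$ and degree $q$ in $y$ that are annihilated by
\[
R=\sum_{i=1}^Nx_i\frac\partial{\partial y_i}\,,
\]
see \cite{H95}. Its highest weight vector is a multiple of $x_1^{p-q}\Delta^q$,
where $\Delta=x_1y_2-x_2y_1$. Multiplication of polynomials is a nonzero
intertwiner from $\Hh_\lambda\otimes\Hh_\mu$ to $\Hh_\nu$, and hence a multiple
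of $W^*$. Up to an irrelevant constant, $M_\psi$ is therefore multiplication by
$\psi$.

We write $\Pp=\Pp'\otimes\Pp''$, where $\Pp'$ contains the variables with
indices $1,2$ and $\Pp''$ contains the others. The first lowering operator,
$F=x_2\,\partial/\partial x_1+y_2\,\partial/\partial y_1$, acts on $\Pp'$. All
our input states lie in $\K=\Hh_\lambda\cap\Pp'$.

\begin{proof}[Proof of Theorem \ref{clone}]
(a) For $\psi\in\K$, the maps $M_\psi$ and $M_\psi^*$ commute with the group
$U(N-2)$ acting on $\Pp''$. They therefore respect the spaces of
$U(N-2)$-highest weight vectors of weight $(20,19,0,\dots,0)$. In $\Hh_{(p,q)}$
these vectors are the polynomials
\[
(x_3y_4-x_4y_3)^{19}\,\phi,\qquad \phi=x_3\phi_1+y_3\phi_2,\quad
\phi_1,\phi_2\in\Pp',
\]
where $R\phi=0$ and $\phi$ has bidegree $(p-19,q-19)$. The norm of such a
vector is a constant multiple of $\|\phi\|$.

For $(p,q)=(22,20)$ and $(44,40)$, the factor $\phi$ runs through those vectors
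of the $SU(3)$-representations $(3,1)$ and $(25,21)$ that have degree one in
$(x_3,y_3)$. On this subspace the operators (\ref{MM}), for $h,\psi\in\K$,
agree up to a common positive factor with those of the $SU(3)$ example in
Theorem \ref{rank}. The vectors $e,e'$ of that example have degree one in
$(x_3,y_3)$. So Lemma \ref{crit} applies again.

(b) Here we look at the bottom of the spectrum of $M_\psi^*M_\psi$, which has a
limit as $k\to\infty$. For $h,\psi\in\K$ define an operator on $\Pp'$ by
\[
\langle\phi'|\A(|h\rangle\langle\psi|)\phi\rangle=\langle\psi\phi'|h\phi\rangle,
\qquad\hbox{and put}\quad T_\psi=\A(\proj\psi).
\]
The map $\A$ is covariant under $SU(2)$ acting on the indices $1,2$, and its
values preserve the bidegree in $(x,y)$. Let $f=x_1^5\Delta^6$ and
$\Omega=f/\|f\|$. The operator $T_\Omega$ also preserves weights.

Take $\phi=\phi_1(x)y_1+\phi_2(x)y_2$, with quadratic forms $\phi_1,\phi_2$.
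Split $y\in\C^2$ into components $y_\parallel$ and $y_\perp$, parallel and
orthogonal to $x$, so that $|\Delta|=|x||y_\perp|$. Gaussian integration over
$y$ and over $|x|$ gives
\[
\langle\phi|T_\Omega\phi\rangle=504\,c\int_{S^3}|x_1|^{10}
\Big(|\phi_1|^2+|\phi_2|^2+6\,|\phi_2\bar x_1-\phi_1\bar x_2|^2\Big),
\]
with a constant $c>0$. The measure on $S^3$ is normalized, so the integral of
$|x_1|^{2i}|x_2|^{2j}$ is $i!\,j!/(i+j+1)!$.

In bidegree $(2,1)$, the vector $e=x_1^2y_1$ spans its weight space. It has
$\|e\|^2=2$ and $\langle e|T_\Omega e\rangle=105c$, so its eigenvalue is
$t=105c/2$. The weight space two steps lower has the basis
$x_2^2y_1,\ x_1x_2y_2$. There the matrix elements of $T_\Omega$ and the Gram
matrix are
\[
c\begin{pmatrix}9&-12\\-12&51\end{pmatrix}\qquad\hbox{and}\qquad
\begin{pmatrix}2&0\\0&1\end{pmatrix}.
\]
Hence $e'=x_2^2y_1-8x_1x_2y_2$ is an eigenvector with the same eigenvalue $t$.
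Since $F\Delta=0$, we have $(F^2f)\,e=20f\,x_2^2y_1$. The number
(\ref{double}) is therefore
\[
20\,\langle e'|T_\Omega\,x_2^2y_1\rangle=40\,t\neq0 .
\]

If $\phi\in\Pp'$ is homogeneous of total degree $D$, the commutation relations
give $\|x_1\phi\|\geq\|\phi\|$ and
$\|\Delta\phi\|^2=\|\Delta^*\phi\|^2+(D+2)\|\phi\|^2$. It follows that
$\|f\phi\|^2\geq(D+2)\|\phi\|^2$. So there is a $D_0\geq3$ such that
\begin{equation}\label{high}
T_\Omega\geq t\qquad\hbox{in all degrees } D>D_0 .
\end{equation}
Let $\K'\subset\Pp'$ consist of the polynomials of degree at most $D_0$.
Lemma \ref{crit} provides a unit vector $\psi\in\K$ with
\begin{equation}\label{limitviol}
\Tr_{\K'}(t-T_\psi)_+>\Tr_{\K'}(t-T_\Omega)_+ .
\end{equation}

Finally let $\mu=k\lambda$, and let $T^\mu_\psi$ be the compression of
$T_\psi\otimes1$ to $\Hh_\mu$. It equals $M_\psi^*M_\psi$ up to a factor
independent of $\psi$, and it preserves the degree $D$ in the variables of
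$\Pp'$. By (\ref{high}), the degrees $D>D_0$ do not contribute to
$\Tr(t-T^\mu_\Omega)_+$. Their contribution to $\Tr(t-T^\mu_\psi)_+$ is
non-negative. For the remaining degrees we use Lemma \ref{bottom} of the
Appendix. Together with (\ref{limitviol}) it shows that
$\Tr(t-T^\mu_\psi)_+>\Tr(t-T^\mu_\Omega)_+$ for all large $k$.
\end{proof}

\section{Ordering of entropies}\label{entropy}

Now $G$ and $\lambda\neq0$ are arbitrary, and $\Omega=\Omega_\lambda$. For
$\psi\in\Hh_\lambda$ put
\[
f_\psi(g)=\langle g\Omega|\psi\rangle,\qquad u_\psi=|f_\psi|^2,\qquad
I_p(\psi)=\int u_\psi^p,\qquad J(\psi)=\int u_\psi\log u_\psi .
\]
All integrals are over $G$. For a unit vector, $\int u_\psi=1/d_\lambda$, and
the real analytic function $f_\psi$ vanishes only on a null set.

Let $X_a$ be self-adjoint generators, orthonormal for an invariant inner
product. The Casimir operator $\sum_aX_a^2$ has a value $C\geq|\lambda|^2$ on
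$\Hh_\lambda$. On $\Hh_\lambda\otimes\Hh_\lambda$ consider the invariant
operator
\[
L=|\lambda|^2-\sum_aX_a\otimes X_a .
\]
The Casimir operator of the tensor product is non-negative, and it is largest
on the component $\Hh_{2\lambda}$, where $L$ vanishes. Thus
\begin{equation}\label{Lbound}
0\leq L\leq|\lambda|^2+C .
\end{equation}
From $L(g\Omega\otimes g\Omega)=0$ we get Kostant's quadratic relation (see
\cite{Li82}) in the form
\begin{equation}\label{kostant}
\sum_a f_{X_a\psi}^2=|\lambda|^2f_\psi^2 .
\end{equation}
It implies that $\log u_\psi$ is superharmonic off the zeros of $u_\psi$, with
the constant Laplacian $-2(C-|\lambda|^2)$.

Define $B(\psi)=\langle\psi\otimes\psi|L\,\psi\otimes\psi\rangle$. For a unit
vector, $B(\psi)=|\lambda|^2-|m|^2$, where $m=m(\psi)$ has the components
$m_a=\langle\psi|X_a\psi\rangle$. It is well known that $B(\psi)=0$ only for
coherent states. Indeed, rotate $m$ into the positive Weyl chamber. Then
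\[
|m|^2=\Big\langle\psi\Big|\sum_a m_aX_a\,\psi\Big\rangle\leq(m,\lambda)
\leq|m||\lambda| .
\]
If $|m|=|\lambda|$, this forces $m=\lambda$ and $\psi\in\C\Omega$.

We need the inequality of \cite{Z26} with a remainder term.

\begin{proposition}[Wehrl inequality with remainder]\label{stable}
For $1<p\leq2$ and all unit vectors $\psi$,
\begin{equation}\label{remainder}
I_p(\psi)+\theta B(\psi)\leq I_p(\Omega),\qquad
\theta=\frac{(p-1)\,I_p(\Omega)}{6C}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa\geq I_p(\Omega)$ be the maximum of the left side over the unit
sphere, and let $\psi$ be a maximizer. The function
\[
\F(\chi)=I_p(\chi)+\theta B(\chi)\|\chi\|^{2p-4}-\kappa\|\chi\|^{2p}
\]
is $G$-invariant and twice continuously differentiable on
$\Hh_\lambda\setminus\{0\}$. By homogeneity $\F\leq0$, so $\F$ has an
unconstrained maximum at $\psi$.

The function $z\mapsto\F(e^{zX_a}\psi)$ depends only on $\re z$. Its Wirtinger
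derivative $\partial_z^2$ at $z=0$ is therefore real and non-positive. Since
the gradient of $\F$ vanishes at $\psi$, we may replace $e^{zX_a}$ by $1+zX_a$
in this derivative. Summation over $a$ gives
\begin{equation}\label{second}
\D\F:=\sum_a\partial_z^2\,\F(\psi+zX_a\psi)\Big|_{z=0}\leq0 .
\end{equation}

We evaluate the three terms. By (\ref{kostant}) and by direct differentiation,
\[
\D I_p=p(p-1)|\lambda|^2I_p(\psi),\qquad
\D\|\cdot\|^{2p}=p(p-1)|m|^2 .
\]
Let $\langle\,\cdot\,\rangle$ denote the expectation in $\psi\otimes\psi$, and
let $V=\sum_am_a(X_a\otimes1+1\otimes X_a)$. This operator commutes with $L$,
and $\|V\|\leq2|\lambda|^2$. With (\ref{Lbound}) we obtain
\begin{align*}
\D\big(B\,\|\cdot\|^{2p-4}\big)
&=2\langle L(|\lambda|^2-L)\rangle+2(p-2)\langle LV\rangle
+(p-2)(p-3)|m|^2B(\psi)\\
&\geq-2CB(\psi)-4|\lambda|^2B(\psi)\ \geq\ -6CB(\psi).
\end{align*}
Now insert $I_p(\psi)=\kappa-\theta B(\psi)$ and
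$|m|^2=|\lambda|^2-B(\psi)$ into (\ref{second}). The result is
\[
0\geq B(\psi)\Big(p(p-1)\big(\kappa-\theta|\lambda|^2\big)-6\theta C\Big)
\geq B(\psi)\,\frac{(p-1)^2(6-p)}6\,I_p(\Omega).
\]
So $B(\psi)=0$. The maximizer is coherent, and $\kappa=I_p(\Omega)$.
\end{proof}

\begin{rem}[Relation to earlier work]
Without the term $\theta B$, inequality (\ref{remainder}) is due to Zhang
\cite{Z26}. We know that paper only from the account in \cite{R26}, and the
second variation used here may well overlap with its proof.
\end{rem}

Let $\N$ be the orthogonal complement of $\Omega$ and of all $X_a\Omega$. For a
unit vector $h\in\N$ consider the great circle
\begin{equation}\label{circle}
\psi_s=\cos s\;\Omega+\sin s\;h .
\end{equation}
A group element and a phase bring any non-coherent unit vector $\psi$ into this
form, with $\cos s=\max|f_\psi|$. To see this, move the maximum of $|f_\psi|$
to the identity and differentiate along $zF_\gamma-\bar zE_\gamma$, for
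$z\in\C$ and each positive root $\gamma$. This gives
$\psi\perp F_\gamma\Omega$.

\begin{cl}[Strict and nondegenerate maximum]\label{hess}
For all unit vectors $\psi$,
\begin{equation}\label{Jstable}
J(\psi)\leq J(\Omega)-\frac{B(\psi)}{6C\,d_\lambda}\,.
\end{equation}
For all unit vectors $h\in\N$,
\begin{equation}\label{nondeg}
\int u_h\log u_\Omega+\frac1{d_\lambda}-J(\Omega)<0 .
\end{equation}
\end{cl}

\begin{proof}
Differentiating (\ref{remainder}) at $p=1$ gives (\ref{Jstable}).

Along (\ref{circle}) we have $m(\psi_s)=\cos^2\!s\;\lambda+\sin^2\!s\;m(h)$.
Hence $B(\psi_s)=2bs^2+O(s^4)$, where $b=|\lambda|^2-(\lambda,m(h))$. This
number is positive, because $h$ contains only weights $\lambda'\neq\lambda$,
and these satisfy $(\lambda,\lambda')<|\lambda|^2$. For the same reason,
averaging over left translations by the maximal torus shows that
\begin{equation}\label{torus}
\int u_\Omega^{p-2}\,\overline{f_\Omega}^{\,2}f_h^2=0\qquad\hbox{for } p\geq1.
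\end{equation}
The terms of order $s^2$ in (\ref{remainder}) therefore yield
\[
p^2\int u_\Omega^{p-1}u_h-p\,I_p(\Omega)\leq-\frac{(p-1)\,I_p(\Omega)\,b}{3C}\,.
\]
Both sides vanish at $p=1$. Divide by $p-1$ and let $p\downarrow1$. By monotone
convergence, the left side of (\ref{nondeg}) is at most $-b/(3Cd_\lambda)$.
\end{proof}

It remains to carry this information over to finite $\mu$.

\begin{proof}[Proof of Theorem \ref{moe}]
For a bounded function $w$ on $G$ let
\begin{equation}\label{quant}
\Q(w)=d_\mu\int w(g)\,\proj{g\Omega_\mu}\,dg .
\end{equation}
With the normalized trace $\tr=d_\mu^{-1}\Tr$ we have $\tr\Q(w)=\int w$.
Schur's lemma gives
$WW^*=d_\nu\int\proj{g\Omega_\lambda\otimes g\Omega_\mu}\,dg$, and so
$M_\psi^*M_\psi=(d_\nu/d_\mu)\,\Q(u_\psi)$. For a unit vector $\psi$ it follows
that
\[
S\big(\Phi_{\lambda,\mu}(\proj\psi)\big)
=\log\frac{d_\mu}{d_\lambda}-d_\lambda J_\mu(\psi),\qquad
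J_\mu(\psi)=\tr\Q(u_\psi)\log\Q(u_\psi).
\]
We have to maximize $J_\mu$. The operator $\Q(u_\psi)$ is positive definite,
since $u_\psi>0$ almost everywhere. Thus $J_\mu$ is smooth on the unit sphere.

Consider a circle (\ref{circle}). Write $u=u_{\psi_s}$, $Q=\Q(u)$ and
$h_s=\dot\psi_s$, where the dot means $d/ds$. Then
$\dot u=2\re(\overline{f_{\psi_s}}f_{h_s})$ and $\ddot u=2(u_{h_s}-u)$. The
first derivative of $J_\mu(\psi_s)$ at $s=0$ vanishes. It is a real linear
function of $h$ which does not change if the maximal torus acts on $h$ with all
weights shifted by $-\lambda$, and the average of $h$ under this action is
zero. In an eigenbasis of $Q$, with eigenvalues $q_i$, the second derivative
is
\[
\frac{d^2}{ds^2}J_\mu(\psi_s)=\tr\ddot Q\log Q
+\frac1{d_\mu}\sum_{i,j}\frac{\log q_i-\log q_j}{q_i-q_j}\,|\dot Q_{ij}|^2 ,
\]
where the quotient means $1/q_i$ if $q_i=q_j$. This quotient is at most
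$\frac12(q_i^{-1}+q_j^{-1})$. So the last term is bounded by
\[
\tr\dot QQ^{-1}\dot Q\leq\tr\Q(\dot u^2/u)=\int\frac{\dot u^2}u\,.
\]
Here we applied $\Q$ to the non-negative matrix with rows $(u,\dot u)$ and
$(\dot u,\dot u^2/u)$ and took the Schur complement. Using also
$\log Q\leq\log(Q+\eps)$, we get, for every $\eps>0$,
\begin{equation}\label{upper}
\frac12\frac{d^2}{ds^2}J_\mu(\psi_s)\leq
\tr\Q(u_{h_s})\log(Q+\eps)-J_\mu(\psi_s)+\frac12\int\frac{\dot u^2}u\,.
\end{equation}

Put $\delta=1-d_\mu/d_\nu$. By Lemma \ref{szego} of the Appendix, as
$\delta\to0$ the right side of (\ref{upper}) converges, uniformly in $s$ and
$h$, to
\[
\Gamma_\eps(s,h)=\int u_{h_s}\log(u+\eps)-J(\psi_s)
+\frac12\int\frac{\dot u^2}u\,.
\]
This function is continuous in $(s,h)$, by dominated convergence and
$\dot u^2/u\leq4$. At $s=0$ its last term equals $1/d_\lambda$, by
(\ref{torus}). As $\eps\downarrow0$, therefore, $\Gamma_\eps(0,h)$ decreases to
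the negative quantity (\ref{nondeg}). The unit sphere of $\N$ is compact, so we
can fix $\eps,s_0,c_0>0$ such that $\Gamma_\eps(s,h)\leq-c_0$ for all $h$ and
all $0\leq s\leq s_0$. For small $\delta$ the function $J_\mu(\psi_s)$ is then
strictly concave on $[0,s_0]$, and
\[
J_\mu(\psi_s)<J_\mu(\Omega)\qquad\hbox{for }0<s\leq s_0 .
\]

The unit vectors with $\max|f_\psi|\leq\cos s_0$ form a compact set that
contains no coherent state. By (\ref{Jstable}), $J(\Omega)-J(\psi)$ is bounded
below on this set by a positive constant. By Lemma \ref{szego} the same holds
for $J_\mu$ if $\delta$ is small. This proves the theorem for pure states.

For a mixed state the inequality follows from the concavity of $S$. Suppose
that equality holds, and write $\rho=\sum_ip_i\proj{\psi_i}$ with $p_i>0$ and
orthonormal $\psi_i$. Then every $\psi_i$ is coherent, and by strict concavity
all of them have the same output. Say $\psi_1=g\Omega_\lambda$. The expectation
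of the output of $\psi_i$ in the vector $g\Omega_\nu$ is
$(d_\lambda/d_\nu)\,|\langle\psi_1|\psi_i\rangle|^2$. Hence the sum has only
one term.

Finally, $d_{k\lambda}$ is a polynomial in $k$ by Weyl's dimension formula. So
$\delta\to0$ for $\mu=k\lambda$ and $k\to\infty$.
\end{proof}

\section{Applications and open cases}

{\bf The classical capacity of cloning channels}
\newline
On pure inputs, $\Phi_{\lambda,\mu}$ has the same nonzero output spectrum as
the measure-and-prepare channel
$\proj\psi\mapsto(d_\lambda/d_\mu)\,\Q(u_\psi)$. Replacing $G$ by $G^n$, we see
that this remains true for their tensor powers. By Shor's theorem \cite{Sh02},
the minimal output entropy of a measure-and-prepare channel is additive under
tensor products. So it is additive for the powers of $\Phi_{\lambda,\mu}$. The
uniform ensemble of coherent states has the maximally mixed state as its
average output. Under the hypothesis of Theorem \ref{moe} this ensemble is
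therefore optimal, and the classical capacity, being the regularized Holevo
quantity, equals
\[
\log d_\nu-S\big(\Phi_{\lambda,\mu}(\proj{\Omega_\lambda})\big).
\]
\smallskip

\noindent
{\bf Stability of the Wehrl entropy}
\newline
For the Wehrl entropy $S_W(\psi)=-d_\lambda J(\psi)$, inequality
(\ref{Jstable}) reads
\[
S_W(\psi)-S_W(\Omega_\lambda)\geq\frac{|\lambda|^2-|m(\psi)|^2}{6C}\,.
\]
The numerator is the amount by which the total variance of the generators in
$\psi$ exceeds its value in a coherent state. The bound holds for every $G$ and
$\lambda$. For the symmetric representations of $SU(N)$, stability estimates
were obtained in \cite{NRT24,GO26}.
\bigskip

\noindent
{\bf Few clones}
\newline
The constant $\delta_0$ in Theorem \ref{moe} depends on $\lambda$ and comes
from a compactness argument. We do not know whether coherent states minimize
the output entropy for all $\lambda$ and $\mu$. By Theorems \ref{rank} and
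\ref{clone}, a proof would have to use more than the convexity of $s\log s$.
Our counterexamples all have two nonzero Dynkin labels, so they leave
(\ref{maj}) undecided when $\lambda$ and $\mu$ are multiples of one fundamental
weight.

\section*{Appendix}

The first lemma uses the notation of the proof of Theorem \ref{clone}(b). Let
$\Pp'_D$ and $\Hh_{\mu,D}$ be the subspaces of $\Pp'$ and $\Hh_\mu$ of degree
$D$ in the variables with indices $1,2$. For a diagram $\sigma$ with at most
two rows, let $n_\sigma$ be the dimension of the corresponding representation
of $U(N-2)$.

\begin{lem}[The bottom of the spectrum]\label{bottom}
Fix $D$, $\psi\in\K$ and a continuous function $\varphi$. If $\mu=(p,q)$ with
$q\to\infty$ and $p-q\to\infty$, then
\[
\frac1{n_\mu}\Tr_{\Hh_{\mu,D}}\varphi(T^\mu_\psi)\longrightarrow
\Tr_{\Pp'_D}\varphi(T_\psi).
\]
\end{lem}

\begin{proof}
Write $R=R'+R''$, according to $\Pp=\Pp'\otimes\Pp''$. Under the group $U(2)$
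that mixes $x$ and $y$, the space $\Pp''$ contains the irreducible
representation $\sigma=(\sigma_1,\sigma_2)$ exactly $n_\sigma$ times
\cite{H95}. Put $\ell=\sigma_1-\sigma_2$. Each copy has an orthonormal bas$\xi_0,\dots,\xi_\ell$, where $\xi_j$ has bidegree $(\sigma_1-j,\sigma_2+j)$
and
\[
R''\xi_j=\sqrt{j(\ell-j+1)}\;\xi_{j-1}.
\]
The operators $R$ and $T_\psi\otimes1$ respect the decomposition into these
copies, and so does $T^\mu_\psi$.

Fix one copy with $\sigma=(p-i,q-i')$ and $i+i'=D$. The corresponding part of
$\Hh_{\mu,D}$ consists of the sums $\sum_j\phi_j\otimes\xi_j$, where
$\phi_j\in\Pp'$ has bidegree $(i+j,i'-j)$ and
\[
R'\phi_j+\sqrt{(j+1)(\ell-j)}\;\phi_{j+1}=0\qquad(0\leq j\leq\ell).
\]
These equations determine all $\phi_j$ from $\phi_0$. In particular there is no
nonzero solution unless $i,i'\geq0$. In that case, and for $p-q\geq2D$, the
last equation holds automatically, because $(R')^{i'+1}\phi_0=0$. So $\phi_0$
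is an arbitrary polynomial of bidegree $(i,i')$, and
$\|\phi_j\|=O(\ell^{-1/2})\|\phi_0\|$ for $j\geq1$.

In the coordinate $\phi_0$, the inner product and the quadratic form of
$T^\mu_\psi$ thus converge to the inner product and the quadratic form of
$T_\psi$ in bidegree $(i,i')$. Hence the eigenvalues converge. For $q\geq D$
each of these bidegrees occurs, with multiplicity $n_\sigma$, and
$n_\sigma/n_\mu\to1$ by Weyl's dimension formula.
\end{proof}

The second lemma is a form of the classical limit of Lieb \cite{L73} and Simon
\cite{Si80}. We include a proof, since we need uniformity.

\begin{lem}[Uniform classical limit]\label{szego}
Let $\varphi$ be continuous on $[0,1]$, and let
$\delta=1-d_\mu/d_{\lambda+\mu}$. As $\delta\to0$,
\[
\tr\varphi\big(\Q(u_\psi)\big)\Q(w)-\int\varphi(u_\psi)\,w\longrightarrow0,
\]
uniformly for all unit vectors $\psi\in\Hh_\lambda$ and all functions $w$ with
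$|w|\leq1$.
\end{lem}

\begin{proof}
Embed $\Hh_\mu$ in $L^2(G)$ by
$\phi\mapsto\sqrt{d_\mu}\,\langle g\Omega_\mu|\phi\rangle$. The projection $P$
onto the image has the kernel $d_\mu\langle g\Omega_\mu|g'\Omega_\mu\rangle$,
and $\Q(w)=PwP$. Put $u=u_\psi$. The formula for the norm of the difference of
two rank-one projections gives
\[
|u(g)-u(g')|^2\leq1-|\langle g\Omega_\lambda|g'\Omega_\lambda\rangle|^2 .
\]
The overlaps of coherent states for $\lambda$ and for $\mu$ multiply to the
overlap for $\nu$. So the Hilbert--Schmidt norm of the commutator satisfies
\[
\|[P,u]\|_2^2\leq d_\mu^2\Big(\frac1{d_\mu}-\frac1{d_\nu}\Big)=d_\mu\delta .
\]
Now $\Q(uw)-\Q(u)\Q(w)=P[P,u]wP$ and $0\leq\Q(u)\leq1$. Applying this identity
$n$ times, together with the Cauchy--Schwarz inequality for the trace, we get
\[
\Big|\tr\Q(u)^n\Q(w)-\int u^nw\Big|\leq n\sqrt\delta .
\]
The assertion follows by approximating $\varphi$ uniformly with polynomials.
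\end{proof}

\end{document}
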